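# Supersymmetric spinon bases for all $\mathcal N=2$ minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a multi-spinon basis for every unitary minimal model of $\mathcal N=2$ superconformal symmetry. The basis states are words in the modes of a supersymmetry doublet $(\phi^-,\phi^+)$. One exclusion rule holds at all levels $k$: momenta do not decrease along a word, and each $\phi^+$ is followed by a momentum gap of at least 1. We show that the Haldane–Shastry type Hamiltonian $H_2$, introduced by Fokkema and Schoutens for $k=1$, is triangular in this basis for every $k$, and we give its complete spectrum. Capping the momenta selects Demazure subspaces of the CFT. Their states are counted by the M$_k$ lattice model on an open chain, for $k+1$ different boundary conditions. This proves the exclusion rule and eigenvalue formula proposed for $k=1$ and the state count tested numerically for $k=2$, and extends them to arbitrary $k$.

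## 1 Introduction and summary

The spectrum of a rational conformal field theory (CFT) is usually built from the modes of its chiral algebra. In some theories it can also be built from the modes of one primary multiplet, which act as quasi-particles with a generalised exclusion principle. The standard example is the spinon basis of the $SU(2)_1$ WZW model [2, 3]. This basis is adapted to a CFT version $H_2$ of the Haldane–Shastry Hamiltonian, and a cap on the spinon momenta returns the state space of a finite spin chain. Spinon bases for $SU(2)_k$ were given in [4].

Fokkema and Schoutens [1] carried this picture over to the $\mathcal N=2$ minimal models. At $k=1$ they defined a higher supercharge $Q_1^+$ and a Hamiltonian $H_2$, which they diagonalised on states with one and two spinons. For more spinons they proposed an exclusion rule, supported by character formulas, and a formula for the eigenvalues. At $k=2$ they proposed a basis and tested it numerically against the characters. In both cases the capped spectra matched the M$_k$ lattice models of [5]. They did not write down a basis for $k>2$, and did not study $H_2$ for $k>1$, where two spinons fuse in more than one channel.

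In this paper we treat all levels and all spinon numbers together. We prove three results.

- **Basis (Theorem 1).** The multi-spinon words that obey a $k$-independent exclusion rule form a basis of the chiral Neveu–Schwarz (NS) spectrum.
- **Hamiltonian (Theorem 2).** The operator $H_2$ of [1], with no change in its definition, is triangular in this basis at every level. Its eigenvalues are given by one explicit formula.
- **Finitisation (Theorem 3).** The states with capped momenta form a Demazure subspace. At each fermion number its dimension is that of the open M$_k$ chain, with a free boundary or with one of $k$ more restrictive boundary conditions.

Several earlier ideas enter. Feigin, Semikhatov and Tipunin [6] built the same modules from the modes of one supercurrent. They introduced the Demazure subspaces that appear below and related their characters to supernomial coefficients. That finitised CFT spaces have the dimensions of the M$_k$ models was already noted in [5]; see also [7] for the field theory of these models. We do not claim these subspaces or these numbers as new. What we add is their identification with the capped spinon spaces, which is also how we prove that the spinon words are independent.

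Our two-spinon analysis adapts the use of Fuchsian equations by Feigin, Jimbo, Miwa, Mukhin and Takeyama [8], who studied words in the Virasoro field $\phi_{2,1}$. Exact sequences made from leading coefficients of intertwining operators come from the theory of principal subspaces [9]. Calogero–Sutherland equations for the closely related Read–Rezayi quasi-holes were found in [10].

We determine the eigenvalues of $H_2$ with their algebraic multiplicities. Since $H_2$ is not hermitian, this leaves open whether it has Jordan blocks when eigenvalues coincide. We do not construct a lattice counterpart of $H_2$, and we do not treat the $\mathcal N=4$ theory of [1].

Section 2 introduces the spinons and states the exclusion rule, which is proved in section 3. Section 4 treats $H_2$ and section 5 the finitisation. Two computations are placed in appendices.

## 2 Supersymmetric spinons at level $k$

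### 2.1 Superconformal currents and supersymmetry algebra

We put $K=k+2$ and $\kappa=1/K$, so that $c=3(1-2\kappa)$. We work in the NS sector; the Ramond sector follows by spectral flow. The generators obey the Virasoro relations and

$$
\begin{aligned}
&\{G^+_r,G^-_s\}=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s},\qquad \{G^\pm_r,G^\pm_s\}=0,\\
&[L_m,G^\pm_r]=\left(\tfrac m2-r\right)G^\pm_{m+r},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\\
&[L_m,J_n]=-nJ_{m+n},\qquad [J_m,J_n]=\tfrac c3\,m\,\delta_{m+n}.
\end{aligned}\tag{1}
$$

By *energy* and *charge* we mean the eigenvalues of $H_1=L_0-\frac12J_0$ and $J_0$. We label the supercurrent modes by integers,

$$
G_e=G^+_{e-1/2},\qquad \bar G_e=G^-_{e+1/2},\qquad G_e^\dagger=\bar G_{-e}.
$$

Each of $L_e,J_e,G_e,\bar G_e$ then lowers the energy by $e$. We call them *lowering modes* if $e>0$. The supercharges are $Q^+=G_0$ and $Q^-=\bar G_0$, and

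$$
\{G_e,\bar G_{-e}\}=2A_e,\qquad A_e=H_1+eJ_0+\left(\tfrac12-\kappa\right)e(e-1).\tag{2}
$$

In particular $\{Q^+,Q^-\}=2H_1\ge0$. The states of zero energy are the chiral primaries $\omega_0,\dots,\omega_k$, where $\omega_l$ has charge $\kappa l$. We call them *ground states*.

### 2.2 Modules and extremal states

We label the $K(K-1)/2$ unitary irreducible modules $M_{x,y}$ by unordered pairs of distinct residues $x,y$ modulo $K$. Their direct sum is $\mathcal H$. An integer is a *hole* of $M_{x,y}$ if it is congruent to $x$ or $y$.

If $x\le0<y$ are consecutive holes, the primary state has energy $-\kappa xy$ and charge $\kappa(x+y-1)$. The usual labels are $(l,m)=(y-x-1,\,x+y-1)$. A module contains a ground state precisely when 0 is a hole, and $\omega_l\in M_{0,l+1}$.

Each module contains, for every integer $e$, a non-zero *extremal state* $\xi_e$ with

$$
G_n\xi_e=0\ \ (n>e),\qquad \bar G_n\xi_e=0\ \ (n\ge-e),\qquad L_n\xi_e=J_n\xi_e=0\ \ (n>0).\tag{3}
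$$

The state $\xi_0$ is the primary. If $x\le e<y$ are consecutive holes, then $\xi_e$ has

$$
H_1=\tfrac12e(e+1)-\kappa xy,\qquad J_0=\kappa(x+y-1)-e,\tag{4}
$$

and it is the unique state of lowest energy with this charge. Neighbouring extremal states are related by

$$
\xi_{e-1}=\xi_e\ \text{ if $e$ is a hole},\qquad \xi_{e-1}\propto G_e\xi_e,\ \ \xi_e\propto\bar G_{-e}\xi_{e-1}\ \text{ otherwise}.\tag{5}
$$

Spectral flow turns a module $M$ into a module $M^\flat$ on the same space, with $G_e$ acting as $G_{e+1}$. It lowers all holes by 1, and $\xi_e(M)=\xi_{e-1}(M^\flat)$. These facts are standard [6]; appendix A derives them in our notation.

### 2.3 The spinon fields

Let $\phi^-$ be the antichiral primary of dimension $\kappa/2$ and charge $-\kappa$, and let $\phi^+=G^+_{-1/2}\phi^-$. For $k=1,2$ these are the spinons of [1], up to normalisation. We use two published facts about their chiral vertex operators. The first is the fusion rule [11, 12].

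**(F1)** The spinon multiplet maps $M_{x,y}$ to $M_{x-1,y}$ and to $M_{x,y-1}$, where a target with two equal labels is omitted. In each case there is a non-zero chiral vertex operator, unique up to scale. There are no other channels.

We sum over all channels, with arbitrary non-zero normalisations, and take $\phi^-$ to be bosonic. We expand

$$
\phi^\pm(z)=\sum_p\phi^\pm_p\,z^{p-\kappa},
$$

so that $\phi^\pm_p$ raises the energy by its *momentum* $p\in\kappa\mathbb Z$. By (4), the step $M_{x,y}\to M_{x-1,y}$ has $Kp\equiv y \pmod K$. The momentum therefore selects the fusion channel.

The Ward identities read

$$
\begin{aligned}
&[G_e,\phi^-_p]=\phi^+_{p-e},&&\{G_e,\phi^+_p\}=0,\\
&[\bar G_e,\phi^-_p]=0,&&\{\bar G_e,\phi^+_p\}=2\big(p-(1-\kappa)e\big)\phi^-_{p-e},\\
&[J_e,\phi^-_p]=-\kappa\phi^-_{p-e},&&[J_e,\phi^+_p]=(1-\kappa)\phi^+_{p-e},
\end{aligned}\tag{6}
$$

and $[L_e,\phi^\pm_p]$ is a multiple of $\phi^\pm_{p-e}$. For the annihilation operators $\chi_p=(\phi^-_p)^\dagger$ and $\eta_p=(\phi^+_p)^\dagger$ this gives

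$$
[G_e,\chi_p]=0,\qquad[\chi_p,\bar G_e]=\eta_{p+e},\qquad\{G_e,\eta_p\}=2\big(p+(1-\kappa)e\big)\chi_{p+e},\qquad\{\bar G_e,\eta_p\}=0.\tag{7}
$$

Their commutators with $L_e$ and $J_e$ likewise shift $p$ to $p+e$.

The series $\chi(z)=\sum_p\chi_pz^{-p}$ is the chiral vertex operator of the conjugate field, the chiral primary of charge $\kappa$. Similarly $\eta(z)=\sum_p\eta_pz^{-p}$ is $-z$ times that of $G^-_{-1/2}\chi$. The second fact is the commutativity and associativity of intertwining operators, proved for these models by Huang and Milas [12].

**(F2)** Let $Y$ be $\chi$ or $\eta$, and let $u,u'$ be states of definite energy and charge in irreducible modules. The matrix elements $\langle u'|Y(z_1)Y(z_2)|u\rangle$, one for each intermediate module, converge for $|z_1|>|z_2|>0$. They continue analytically to all distinct non-zero $z_1,z_2$. Their linear span is preserved by monodromy and by the exchange $z_1\leftrightarrow z_2$. Near $z_1=z_2$ they are given by the convergent operator product expansion.

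We need the exponents in that expansion. Put $s=0$ for $Y=\chi$ and $s=1$ for $Y=\eta$. The product contains states of charge $2\kappa-2s$ in $M_{0,3}$ (absent for $k=1$) and in $M_{1,2}$. A state of energy $E$ comes with the power $(z_1-z_2)^{E-2s}$.

By (4), the lowest such energies are $0$ and $1-2\kappa$ for $s=0$, and $3$ and $4-2\kappa$ for $s=1$. Near $z_1=z_2$ every matrix element therefore has the form

$$
(z_1-z_2)^{s}\,a+(z_1-z_2)^{s+1-2\kappa}\,b,\qquad a,b\ \text{holomorphic}.\tag{8}
$$

### 2.4 Multi-spinon states and the exclusion principle

A *word* is a state

$$
W=\phi^{\alpha_N}_{p_N}\cdots\phi^{\alpha_2}_{p_2}\phi^{\alpha_1}_{p_1}\,\omega_l,\qquad N\ge0,\quad\alpha_j=\pm,\quad p_j>0,\tag{9}
$$

in which every step is allowed by (F1). Explicitly, one starts from the pair $\{0,l+1\}$. At step $j$ one label must equal $Kp_j$ modulo $K$. The other label is lowered by 1 and must remain different from the first.

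We call the word *admissible* if, for $1\le j<N$,

$$
p_{j+1}\ge p_j\ \ \text{when }\alpha_j=-,\qquad p_{j+1}\ge p_j+1\ \ \text{when }\alpha_j=+.\tag{10}
$$

**Theorem 1.** *For every $k\ge1$, the admissible words form a basis of $\mathcal H$.*

Cut a non-decreasing momentum sequence into *blocks* wherever $p_{j+1}-p_j\ge1$. Rule (10) permits at most one $\phi^+$ in each block, at its left end. An allowed sequence with $b$ blocks thus carries $2^b$ states.

In [1] all words start from $\omega_k$, and the other ground states are reached by spinons of zero momentum. For $k=1$ the mode numbers $n_j$ used there satisfy $p_j=n_j+(j-1)/3$, and (10) becomes the proposed exclusion rule. For $k=2$ the smallest momentum increments allowed by (F1) are $0$, $\frac14$ and $\frac12$, depending on the fusion path. These are the increments used in [1], and the count $2^b$ is the dimension formula proposed there.

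## 3 Multi-spinon states as a basis of the CFT

### 3.1 Capped spaces

For an integer $L\ge0$ we define

$$
\mathcal F_L=\{u\in\mathcal H:\ \chi_pu=\eta_pu=0\ \text{ for all }p>\kappa L\},\qquad \mathcal I_L=\sum_{p>\kappa L}\big(\phi^-_p\mathcal H+\phi^+_p\mathcal H\big).
$$

These spaces are orthogonal complements. For $L<0$ we set $\mathcal F_L=\mathcal F_0$. A state of energy $E$ lies in $\mathcal F_L$ as soon as $\kappa L\ge E$.

A mode with given $p$ sends different modules to different modules. Hence $\mathcal F_L$ is the direct sum of the spaces $\mathcal F_L(M)=\mathcal F_L\cap M$, each graded by energy and charge. We have $\mathcal F_L(M)=\mathcal F_{L-1}(M)$ unless $L$ is a hole of $M$.

By (7), $\mathcal F_L$ is stable under $Q^\pm$ and all lowering modes, and

$$
G_{-1}\mathcal F_L\subset\mathcal F_{L+K}\qquad(L\ge0).\tag{11}
$$

For a hole $y$ we write $v_y=\xi_y=\xi_{y-1}$.

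### 3.2 One spinon

**Lemma 1.** *Let $x<y$ be consecutive holes of $M$.*

*(a) If $x+1\le e<y$, then $\chi_{\kappa y}\,\xi_e(M)$ is a non-zero multiple of $\xi_e(M')$, where $M'=M_{x+1,y}$.*

*(b) If $y\ge0$, then $v_y\in\mathcal F_y$ and $\eta_{\kappa y}v_y=0$.*

*Proof.* (a) By (4), $\chi_{\kappa y}\xi_e(M)$ has the energy and charge of $\xi_e(M')$, so it is a multiple of that state.

Suppose the multiple is zero. By conservation of energy and charge, all matrix elements of $\chi_p$ and $\eta_p$ between $\xi_e(M)$ and $\xi_e(M')$ then vanish. The modes that generate a module from $\xi_e$ are the adjoints of the modes in (3), and those annihilate both extremal states. The Ward identities therefore reduce every matrix element between $M$ and $M'$ to vanishing ones. This contradicts (F1).

(b) For $y=0$ the state $v_0$ is a ground state, and the claim follows from $H_1\ge0$ and the charges of the ground states.

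Let $y\ge1$. The possible targets of $\chi$ are $M_{x+1,y}$ and $M_{x,y+1}$. In either one, the lowest state with the charge of $\chi_pv_y$ is $\xi_{y-1}$. By (4) its energy lies below that of $v_y$ by $\kappa y$ or by $\kappa x$, respectively. Hence $\chi_pv_y=0$ for $p>\kappa y$.

By (3), $Q^-$ annihilates $\xi_{y-1}$ in every module. So $\eta_pv_y=[\chi_p,Q^-]v_y=0$ for $p\ge\kappa y$. ∎

**Lemma 2.** *The space $\mathcal F_0$ is spanned by the ground states. Consequently the words (9) span $\mathcal H$.*

*Proof.* The ground states lie in $\mathcal F_0$ because $H_1\ge0$. For the converse, note that $M$ is generated from $\xi_0$ and $Q^+\xi_0$ by the adjoints of lowering modes. A state annihilated by all lowering modes therefore lies in the span of these two states.

Suppose first that 0 is not a hole of $M$, and let $x<0<y$ be consecutive holes. If $\mathcal F_0(M)\neq0$, its states of lowest energy are annihilated by all lowering modes. Applying $Q^-$ if necessary, we find $\xi_0\in\mathcal F_0$. This contradicts Lemma 1(a) with $e=0$.

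Now let $M=M_{0,y}$, with $0<y<K$ and ground state $\omega=\xi_0=\xi_{-1}$. All energies in $M$ are integers. Suppose that $u\in\mathcal F_0(M)$ has the smallest positive energy $E$ occurring in this space.

If $E\ge2$, the modes $L_1,J_1,G_1,\bar G_1$ annihilate $u$. They generate all lowering modes, so this is impossible.

If $E=1$, then $u$ is a combination of $L_{-1}\omega$, $J_{-1}\omega$, $G_{-1}\omega$ and $\bar G_{-1}\omega$. At this energy $\{Q^+,Q^-\}=2$, so $\mathcal F_0$ contains a non-zero state $\bar G_{-1}\omega$ or $G_{-1}\omega$. We rule out both.

- If $\bar G_{-1}\omega\ne0$, then 1 is not a hole and this state is a multiple of $\xi_1$. By Lemma 1(a), $\chi_{\kappa y}\xi_1\neq0$.
- If $G_{-1}\omega\ne0$, then $-1$ is not a hole. Lemma 1(a), for the holes $y-K<0$ and $e=-1$, gives $\chi_0\omega\ne0$. By (7), $\eta_1G_{-1}\omega=2\kappa\chi_0\omega\neq0$.

This proves the first claim. Every state of positive energy thus lies in $\mathcal I_0$, and induction on the energy gives the second. ∎

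### 3.3 Two spinons: exchange relations

**Lemma 3.** *Let $y\ge1$, $p=\kappa y$ and $u\in\mathcal F_y$. For $p'>p-1$,*

$$
\eta_{p'}\eta_p\,u=0,\qquad p'\,\chi_{p'}\eta_p\,u=p\,\eta_{p'}\chi_p\,u.\tag{12}
$$

*For $p'>p$, the four states $\chi_{p'}\chi_pu$, $\chi_{p'}\eta_pu$, $\eta_{p'}\chi_pu$ and $\eta_{p'}\eta_pu$ all vanish.*

*Proof.* We first treat $Y=\chi$ and $Y=\eta$ together, with $s=0$ and $s=1$ as in (8). We claim that

$$
Y_{p'}Y_pu\ne0\quad\Longrightarrow\quad p'\le p-s.\tag{13}
$$

We may assume that $u$ has definite energy and charge and lies in one module. Then $y$ is a hole of that module, and the preceding hole $x$ satisfies $x+1<y$. Choose a homogeneous $u'$ with $\langle u'|Y_{p'}Y_p|u\rangle\ne0$, and put $E=p+p'$.

With $t=z_2/z_1$, the matrix elements in (F2) have the form $(z_1z_2)^{-E/2}F_i(t)$, where

$$
F_i(t)=\sum_r\langle u'|Y_{E-r}Y_r|u\rangle\,t^{E/2-r}.
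$$

For $F_1$ the sum runs over $r\equiv\kappa y\pmod1$, and for $F_2$ over $r\equiv\kappa x\pmod 1$. Since $u\in\mathcal F_y$, we have $r\le\kappa y$ in the first sum and $r\le\kappa x$ in the second. Also $F_1\neq0$. By (F2), the span of the $F_i$ is invariant under monodromy and under $t\to1/t$.

We use the following observation. Consider a non-zero function that is holomorphic away from $0,1,\infty$, has scalar monodromy and has power behaviour at these three points. Its logarithmic derivative is rational. By the residue theorem, its orders at $0$, $1$ and $\infty$ add up to at most zero.

If $F_2=0$, we apply this to $F_1$. Its orders at $0$ and $\infty$ are at least $E/2-p$, and by (8) its order at 1 is at least $s$. So $E-2p+s\le0$, which is (13).

If $F_2\ne0$, the two functions are independent, because their exponents at $0$ differ modulo integers. We apply the observation to the Wronskian $t(F_1F_2'-F_2F_1')$. Its orders at $0$ and $\infty$ are at least $E-\kappa(x+y)$. By (8) its order at 1 is at least $2s-2\kappa$. Hence

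$$
E\le\kappa(x+y+1)-s,\qquad\text{so}\qquad p'\le\kappa(x+1)-s\le p-s.
$$

This proves (13).

The mixed products follow from supersymmetry, since $Q^\pm u\in\mathcal F_y$. For $p'>p-1$, (7) and (13) give

$$
0=\eta_{p'}\eta_pQ^+u=2p\,\eta_{p'}\chi_pu-2p'\chi_{p'}\eta_pu.
$$

For $p'>p$ we also have

$$
0=\chi_{p'}\chi_pQ^-u=\chi_{p'}\eta_pu+\eta_{p'}\chi_pu.
$$

Since $p+p'>0$, these two equations force both mixed products to vanish. ∎

### 3.4 Removing the leftmost spinon

Let $\Lambda$ be the exterior algebra generated by the $G_e$ with $e\ge0$. Let $\Lambda_+$ be the subalgebra generated by those with $e\ge1$.

**Proposition 4.** *Let $x<y$ be consecutive holes of $M$, with $y\ge0$. Then*

$$
\mathcal F_y(M)=\Lambda\,v_y.
$$

*Suppose moreover that $y\ge1$ and $x+1<y$, and put $M'=M_{x+1,y}$, $T=\chi_{\kappa y}$ and $T'=\eta_{\kappa y}$. Then the following sequences are exact:*

$$
\begin{gathered}
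0\to\ker T\to\mathcal F_y(M)\xrightarrow{\ T\ }\mathcal F_y(M')\to0,\\
0\to\mathcal F_{y-1}(M)\to\ker T\xrightarrow{\ T'\ }\mathcal F_{y-K}(M')\to0.
\end{gathered}\tag{14}
$$

*Proof.* We use induction on $y$ and, for fixed $y$, on $y-x$. Lemma 1(b) gives $\Lambda v_y\subset\mathcal F_y(M)$. The case $y=0$ is Lemma 2.

If $y\ge1$ and $x=y-1$, no annihilation mode of momentum $\kappa y$ acts on $M$. Then $\mathcal F_y(M)=\mathcal F_{y-1}(M)$ and $v_y=v_{y-1}$, and we are done.

Now let $y\geq 1$ and $x+1<y$. By Lemma 3, $T$ maps $\mathcal F_y(M)$ into $\mathcal F_y(M')$. By (12), $T'$ maps $\ker T$ into $\mathcal F_{y-K}(M')$. The common kernel of $T$ and $T'$ is $\mathcal F_{y-1}(M)$ by definition. It remains to show that $\Lambda v_y$ exhausts each of the three layers.

*(i) The kernel.* If $x<0$, then $\mathcal F_{y-1}(M)=\mathcal F_0(M)=0$. If $x\ge0$, then by induction $\mathcal F_{y-1}(M)=\mathcal F_x(M)=\Lambda v_x$. By (5), $v_x\propto G_{x+1}\cdots G_{y-1}v_y$. In both cases $\mathcal F_{y-1}(M)\subset\Lambda v_y$.

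*(ii) The image of $T$.* The map $T$ commutes with $\Lambda$. By Lemma 1(a), $Tv_y=\lambda v'_y$ with $\lambda\ne0$, where $v'_y=v_y(M')$. By induction, $T(\Lambda v_y)=\Lambda v'_y=\mathcal F_y(M')$.

*(iii) The image of $T'$.* We may assume $\mathcal F_{y-K}(M')\ne0$. Then $n=\max(y-K,0)$ is a hole of $M'$, and by induction this space equals $\Lambda v'_n$, with $v'_n=v_n(M')$. We claim that there are $P,R\in\Lambda_+$ with

$$
v'_n=P\,v'_y,\qquad Q^+v'_n=R\,v'_y.\tag{15}
$$

The element $P$ is supplied by (5). If $n=0$, then $v_n'$ is a ground state and we take $R=0$.

If $n\ge1$, we pass to the flowed module $M'^\flat$. There $v'_n$ and $v'_y$ become $v_{n-1}$ and $v_{y-1}$, the operator $Q^+$ becomes $G_{-1}$, and $\Lambda_+$ becomes $\Lambda$. Lemma 1(b), (11) and the induction hypothesis at $y-1$ give

$$
G_{-1}v_{n-1}\in\mathcal F_{y-1}(M'^\flat)=\Lambda v_{y-1}.
$$

This provides $R$.

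Now put $u=(Q^+P-R)v_y\in\Lambda v_y$. By (15), $Tu=0$. On $\mathcal F_y$, relation (7) gives $\{T',G_e\}=0$ for $e\ge1$ and $\{T',Q^+\}=2\kappa y\,T$. Also $T'v_y=0$ by Lemma 1(b). Therefore

$$
T'u=2\kappa y\,TPv_y=2\kappa y\lambda\,v'_n\ne0.
$$

The space $\ker T$ is stable under $\Lambda$, and on it $T'$ anticommutes with every generator of $\Lambda$. So $T'(\Lambda u)=\Lambda v'_n=\mathcal F_{y-K}(M')$.

Steps (i) and (iii) give $\ker T\subset\Lambda v_y$. Step (ii) then gives $\mathcal F_y(M)=\Lambda v_y$. Both sequences are exact. ∎

### 3.5 Proof of Theorem 1

*Spanning.* Fix the energy. Order the finitely many sequences $(p_N,\dots,p_1)$ of positive momenta with this sum lexicographically, reading from the left.

Take the adjoint of Lemma 3. For $p>0$ and every $v\in\mathcal H$, modulo $\mathcal I_{Kp}$,

$$
\begin{aligned}
&\phi^\alpha_p\phi^\beta_{p'}v\equiv0&&(p'>p),\\
&\phi^+_p\phi^+_{p'}v\equiv0,\qquad p'\,\phi^+_p\phi^-_{p'}v\equiv p\,\phi^-_p\phi^+_{p'}v&&(p'>p-1).
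\end{aligned}\tag{16}
$$

By Lemma 2, $\mathcal I_{Kp}$ is spanned by words whose leftmost momentum exceeds $p$. So (16) may be applied to any two neighbouring spinons in a word, at the cost of words with a higher momentum sequence.

Modulo such words, a word vanishes unless its momenta are non-decreasing. Within a block, a $\phi^+$ can be moved to the left end at the cost of a non-zero factor, and two $\phi^+$ in one block give zero.

By descending induction, every word is a combination of admissible words with the same or a higher momentum sequence. In particular, the admissible words span $\mathcal H$.

*Counting.* Let $Z_L(M)$ be the trace of $w^{J_0}q^{H_1}$ over $\mathcal F_L(M)$. In the situation of (14),

$$
Z_y(M)=Z_{y-1}(M)+q^{\kappa y}w^{-\kappa}\big[Z_y(M')+w\,Z_{y-K}(M')\big].\tag{17}
$$

For all other $y\ge1$ we have $Z_y(M)=Z_{y-1}(M)$. For $L\le0$, $Z_L$ counts the ground states. These relations determine all $Z_L(M)$.

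To count admissible words, move each $\phi^+$ to the right end of its block. This is a bijection that preserves energy and charge. The new words obey the rule $p_j\ge p_{j-1}$ if $\alpha_j=-$, and $p_j\ge p_{j-1}+1$ if $\alpha_j=+$.

Consider such a word in $M$ with all momenta at most $\kappa y$. There are three possibilities:

- all its momenta are smaller than $\kappa y$;
- it is $\phi^-_{\kappa y}$ times a word in $M'$ with momenta at most $\kappa y$;
- it is $\phi^+_{\kappa y}$ times a word in $M'$ with momenta at most $\kappa y-1$, or times a ground state.

The generating function of these words thus obeys (17), with the same initial values, and so it equals $Z_y(M)$.

For large $y$ this says that the number of admissible words of given energy and charge equals the dimension of that subspace of $M$. Since the words span it, they are a basis. ∎

The proof also shows that the admissible words with $p_N>\kappa L$ form a basis of $\mathcal I_L$. The remaining ones project orthogonally onto a basis of $\mathcal F_L$.

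## 4 Higher symmetry operators

We take the higher supercharge and the Hamiltonian from [1]. In our notation they are

$$
Q_1^+=\sum_{n\ge1}J_{-n}G_n-\sum_{n\ge0}G_{-n}J_n,\qquad H_2=\{Q_1^+,Q^-\}.\tag{18}
$$

Both preserve the energy and annihilate the ground states.

The spinon multiplet has a null vector at level $3/2$ for every $k$, and its coefficients match those in $Q_1^+$. As shown in appendix B, this gives

$$
\begin{aligned}
[Q_1^+,\phi^-_p]&=p\,\phi^+_p-2\sum_{n\ge0}\phi^+_{p+n}J_n-2\kappa\sum_{n\ge1}\phi^-_{p+n}G_n,\\
\{Q_1^+,\phi^+_p\}&=-2(1-\kappa)\sum_{n\ge1}\phi^+_{p+n}G_n.
\end{aligned}\tag{19}
$$

No spinon mode of momentum below $p$ appears on the right. The relations hold in every fusion channel.

We order the admissible words of a given energy by their momentum sequences, as in section 3.5. Words with the same sequence are ordered by the sum of the positions $j$ at which $\alpha_j=+$.

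**Theorem 2.** *For every $k\ge1$ and every admissible word (9), $H_2W$ equals $h_2(W)\,W$ plus a combination of strictly higher admissible words. The diagonal entry is*

$$
h_2(W)=2\sum_{j=1}^Np_j\big(p_j-2J^{(j-1)}\big),\qquad J^{(j)}=\kappa(l-j)+\#\{i\le j:\alpha_i=+\}.\tag{20}
$$

*The numbers (20) are therefore the complete spectrum of $H_2$, with algebraic multiplicities.*

Here $J^{(j-1)}$ is the charge of the state on which the $j$-th spinon acts.

*Proof.* By (6) and (19), each $\mathcal I_L$ is stable under $Q^-$ and $Q_1^+$. For $p>0$ and modulo $\mathcal I_{Kp}$, (19) becomes

$$
Q_1^+\phi^-_pv\equiv\phi^-_pQ_1^+v+\phi^+_p(p-2J_0)v,\qquad Q_1^+\phi^+_pv\equiv-\phi^+_pQ_1^+v.
$$

We combine this with $[Q^-,\phi^-_p]=0$, $\{Q^-,\phi^+_p\}=2p\phi^-_p$ and $[J_0,Q^-]=-Q^-$. The result is

$$
\begin{aligned}
H_2\phi^+_pv&\equiv\phi^+_p\big(H_2+2p(p-2J_0)\big)v,\\
H_2\phi^-_pv&\equiv\phi^-_p\big(H_2+2p(p-2J_0)\big)v+2\phi^+_pQ^-v.
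\end{aligned}\tag{21}
$$

Now move $H_2$ through $W$ from left to right. The terms dropped in (21) give words with a higher momentum sequence. The diagonal terms add up to (20).

The term $2\phi^+_pQ^-v$ keeps the momenta and moves one sign $+$ from a position $i$ to a position $j>i$. Since $W$ is admissible, $i$ is the left end of its block, so $j$ lies in a later block. By (16), and modulo higher sequences, the resulting word is zero or a multiple of an admissible word with a larger sum of $+$ positions. ∎

For $k=1$ and $p_j=n_j+(j-1)/3$, equation (20) is the eigenvalue formula proposed in [1]. As an example, take $p_1=\frac13$ and $p_2=\frac53$ on $\omega_0$. Then (20) gives $h_2=8$ for $\alpha_1=-$ and $h_2=\frac43$ for $\alpha_1=+$, as in the $L=5$ table of [1].

## 5 Finitisation and M$_k$ lattice models

The M$_k$ model [5] describes spin-less fermions on a chain, with at most $k$ consecutive sites occupied. We take an open chain of $L$ sites and require in addition that the string of occupied sites touching the right end has length at most $g$, where $0\le g\le k$. The value $g=k$ is a free boundary. For $k=2$, the value $g=1$ is the $\sigma$-type boundary used in [1].

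On the CFT side we take

$$
\mathcal F_{L,g}=\mathcal F_L(M_{L-g-1,\,L}).
$$

For fixed $L$ and varying $g$, this covers every module that has $L$ as a hole. We measure charge and energy from the extremal state $v_L$, using (4):

$$
f=J_0+L-1-\kappa(2L-g-2),\qquad d=\tfrac12L(L-1)-\kappa L(L-g-1)-H_1.
$$

For $g=k$ the first formula reads $f=J_0+kL/(k+2)$.

**Theorem 3.** *Let $k\ge1$, $L\ge0$ and $0\le g\le k$.*

*(a) The space $\mathcal F_{L,g}$ is generated from $v_L$ by $G_0,\dots,G_{L-1}$, and it is stable under $Q^\pm$. The admissible words in $M_{L-g-1,L}$ with all $p_j\le L/(k+2)$ project onto a basis of it.*

*(b) The adjoint $H_2^\dagger$ preserves $\mathcal F_{L,g}$. Its spectrum there is (20), evaluated on these words.*

*(c) The number of states in $\mathcal F_{L,g}$ with a given value of $f$ equals the number of M$_k$ configurations of $f$ fermions on $L$ sites with boundary condition $g$.*

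*Proof.* Part (a) follows from sections 3.1, 3.4 and 3.5, since $G_ev_L=0$ for $e\ge L$. Part (b) follows from Theorem 2, because $H_2$ preserves $\mathcal I_L=\mathcal F_L^\perp$.

For (c), let $E^g_L$ be the trace of $w^fq^d$ over $\mathcal F_{L,g}$. We have $E_0^g=1$, and $E^0_L=E^k_{L-1}$ for $L\ge1$. For $g\ge1$ and $L\ge1$, the three layers in (14) give

$$
E^g_L=E^{g-1}_L+w^g\,q^{gL-g(g+1)/2}\,E^{k-g}_{L-g-1}+w^{k+1}\,q^{kL+g-(k+1)(k+2)/2}\,E^{g-1}_{L-k-2}.\tag{22}
$$

The two prefactors are the weights of the states $v_x$ and $u$ in the proof of Proposition 4. Lemma 2 fixes the form of (22) at small $L$. The second term is absent if $L\le g$. If $L<k+2$, the third term is replaced by $w^Lq^{L(L-1)/2}$ when $L=g$, and by zero otherwise.

We check that the lattice partition sums obey the same relations at $q=1$. For $g=0$ the last site is empty, which gives $E_L^0=E_{L-1}^k$. For $g\ge1$, the configurations whose end string is shorter than $g$ give the first term of (22).

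Now suppose the end string has length exactly $g$. This is impossible if $L<g$. If $L=g$, the chain is full and contributes $w^L$. If $L>g$, remove the end string and the empty site before it. This leaves an arbitrary M$_k$ configuration on $L-g-1$ sites, and there are two cases.

- Its own end string has length at most $k-g$. These configurations give the second term.
- Its end string has length at least $k-g+1$, which requires $L\ge k+2$. Removing the last $k-g+1$ sites leaves a configuration on $L-k-2$ sites with end string of length at most $g-1$. These configurations give the third term.

The recursions and their initial values agree, which proves (c). ∎

For $k=1$, equation (17) is the recursion for the finitised characters given in [1]. For $k=2$, equation (22) gives for example

$$
E_4^2=1+w(1+q+q^2+q^3)+w^2(q+q^2+2q^3+q^4+q^5)+w^3(q^3+q^4).
$$

This is the four-site partition sum of [1], measured from $v_4$ and with $q$ inverted.

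Finally, $\mathcal F_{L,g}$ contains a supersymmetric ground state exactly when $0$ is a hole of its module, that is, when $L\equiv0$ or $L\equiv g+1$ modulo $k+2$. For $g=k$ these are the lengths at which the open M$_k$ chain has a non-zero Witten index [5].

## Appendix A: Extremal states

The primary state satisfies (3) and (4) with $e=0$. Suppose a state $\xi$ satisfies them for some $e$, with consecutive holes $x\le e<y$. Substituting (4) in (2), we find on $\xi$

$$
A_e=\kappa(y-e)(e-x),\qquad A_{e+1}=\kappa(y-e-1)(e+1-x).
$$

By (3),

$$
\|G_e\xi\|^2=2A_e\|\xi\|^2,\qquad\|\bar G_{-e-1}\xi\|^2=2A_{e+1}\|\xi\|^2.
$$

So $G_e\xi$ vanishes exactly when $e=x$, and $\bar G_{-e-1}\xi$ vanishes exactly when $e+1=y$.

By (1), the state $G_e\xi$ satisfies (3) for $e-1$; if it vanishes, $\xi$ itself does. In the same way $\bar G_{-e-1}\xi$, or else $\xi$, satisfies (3) for $e+1$. The quantum numbers agree with (4), where on crossing a hole the pair $(x,y)$ is replaced by $(y-K,x)$ or by $(y,x+K)$. This constructs all $\xi_e$.

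By the Poincaré–Birkhoff–Witt theorem, the module is spanned by monomials in $L_{n<0}$, $J_{n<0}$, $G_{n\le e}$ and $\bar G_{n<-e}$ acting on $\xi_e$. A neutral monomial contains equally many $G$ and $\bar G$, and each such pair raises the energy by at least 1. Hence $\xi_e$ is the unique lowest state of its charge, and (5) follows.

In $M^\flat$ the modes $G_e$ and $\bar G_e$ act as $G_{e+1}$ and $\bar G_{e-1}$. The operators $H_1$ and $J_0$ act as $H_1+J_0$ and $J_0+1-2\kappa$. This turns (3) and (4) for $(x,y,e)$ into the same equations for $(x-1,y-1,e-1)$.

## Appendix B: Null vectors and normal ordered products

In the module generated by $\phi^-$, the states at level $3/2$ and relative charge $+1$ are spanned by $L_{-1}\phi^+$, $J_{-1}\phi^+$ and $G^+_{-3/2}\phi^-$. The table lists their images under $L_1$ and $J_1$, as multiples of $\phi^+$, and under $G^-_{3/2}$, as multiples of $\phi^-$.

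| | $L_{-1}\phi^+$ | $J_{-1}\phi^+$ | $G^+_{-3/2}\phi^-$ |
|---|---|---|---|
| $L_1$ | $1+\kappa$ | $1-\kappa$ | $2$ |
| $J_1$ | $1-\kappa$ | $1-2\kappa$ | $1$ |
| $G^-_{3/2}$ | $4\kappa$ | $2\kappa$ | $2$ |

In every row, the first entry equals the second plus $\kappa$ times the third. The corresponding combination of the three states has zero norm, and so it vanishes:

$$
L_{-1}\phi^+=J_{-1}\phi^++\kappa\,G^+_{-3/2}\phi^-.\tag{23}
$$

Applying $G^+_{-1/2}$ to (23) gives $(1+\kappa)\,G^+_{-3/2}\phi^+=0$.

As field identities, these read $\partial\phi^+=(J\phi^+)+\kappa(G^+\phi^-)$ and $(G^+\phi^+)=0$, where brackets denote normal ordering. Their modes are

$$
(p-\kappa)\phi^+_p=\sum_{n\ge1}\big(J_{-n}\phi^+_{p-n}+\kappa G_{-n}\phi^-_{p-n}\big)+\sum_{n\ge0}\big(\phi^+_{p+n}J_n+\kappa\phi^-_{p+n}G_n\big),\tag{24}
$$

$$
\sum_{n\ge1}G_{-n}\phi^+_{p-n}=\sum_{n\ge0}\phi^+_{p+n}G_n.\tag{25}
$$

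On any given state, all these sums are finite. Directly from (6) and (18),

$$
\begin{aligned}
[Q_1^+,\phi^-_p]&=\sum_{n\ge1}\big(J_{-n}\phi^+_{p-n}-\kappa\phi^-_{p+n}G_n\big)+\sum_{n\ge0}\big(\kappa G_{-n}\phi^-_{p-n}-\phi^+_{p+n}J_n\big),\\
\{Q_1^+,\phi^+_p\}&=-(1-\kappa)\Big(\sum_{n\ge1}\phi^+_{p+n}G_n+\sum_{n\ge0}G_{-n}\phi^+_{p-n}\Big).
\end{aligned}
$$

In the first line we use (24) and $G_0\phi^-_p=\phi^-_pG_0+\phi^+_p$. In the second we use (25) and $G_0\phi^+_p=-\phi^+_pG_0$. This gives (19).
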